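\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sph}{\mathcal{S}^{2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The defect variance from Legendre's equation]
{The defect variance of random spherical harmonics from Legendre's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defect of a function on the sphere is the integral of its sign.
Marinucci and Wigman proved that the defect of a Gaussian spherical harmonic
of even degree $l$ has variance asymptotic to $C/l^{2}$, with $C>0$ an
integral involving the Bessel function $J_0$. We give a short, elementary
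proof. By Legendre's equation, the part of the variance that depends on
cancellation is an exact derivative up to an absolutely integrable term, so
the limit follows by dominated convergence. Neither Hilb's asymptotics nor
Clebsch--Gordan coefficients are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{Y_{lm}\}_{m=-l,\dots,l}$ be a real orthonormal basis of the solutions
to $\Delta Y=-l(l+1)Y$ on the unit sphere $\Sph$. The random spherical
harmonic of degree $l$ is
\[
f_l(x)=\sqrt{\frac{4\pi}{2l+1}}\sum_{m=-l}^{l}a_{lm}Y_{lm}(x),
\]
with i.i.d.\ standard Gaussian coefficients $a_{lm}$. By the addition
theorem, this centred Gaussian field has covariance
\[
r_l(x,x')=\E[f_l(x)f_l(x')]=P_l(\cos d(x,x')),
\]
where $P_l$ is the Legendre polynomial and $d$ is the geodesic distance.

\subsection{Background}

The \emph{defect}
\[
\D_l=\int_{\Sph}\sgn f_l(x)\,dx
\]
measures by how much the area of $\{f_l>0\}$ exceeds that of $\{f_l<0\}$.
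Its planar analogue was examined numerically by Blum, Gnutzmann and
Smilansky \cite{BGS}. Since $f_l$ and $-f_l$ have the same law,
$\E[\D_l]=0$. If $l$ is odd then $f_l(-x)=-f_l(x)$ and $\D_l=0$. From now
on $l\ge2$ is even, and limits in $l$ are taken through even values.

\subsection{Statement of the main result}

We give a new proof of the following theorem.

\begin{theorem}[Marinucci and Wigman \cite{MW}]\label{thm:main}
As $l\to\infty$ through even integers,
\[
\var(\D_l)=\frac{C}{l^{2}}\,(1+o(1)),
\]
where the constant is the convergent improper integral
\begin{equation}\label{eq:C}
C=32\pi\int_0^\infty t\,\bigl(\arcsin J_0(t)-J_0(t)\bigr)\,dt,
\end{equation}
and $C>0$.
\end{theorem}

The numerical bound $C>32/\sqrt{27}$ of \cite{MW} is also recovered, in
Lemma \ref{lem:lower}.

The only facts about special functions that we take for granted are
Legendre's equation, the parity of $P_l$, the integral representations
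\begin{equation}\label{eq:laplace}
P_l(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos\phi)^l\,d\phi,
\qquad
J_0(t)=\frac1\pi\int_0^\pi e^{it\cos\phi}\,d\phi,
\end{equation}
and the relations $J_0'=-J_1$, $(tJ_1)'=tJ_0$; see
\cite[\S\S1.71, 4.8]{Sz} and \cite[Chapter II]{Wa}.

\subsection{Previous work}

The proof in \cite{MW} writes the variance as an integral of $\arcsin P_l$
and expands the arcsine. Each odd moment of $P_l$ is then compared with a
Bessel integral through Hilb's formula and its error term. The third moment
converges only conditionally, and requires a further argument with the
oscillatory expansion of $J_0$. Positivity of $C$ comes from the
asymptotics of a Clebsch--Gordan coefficient. Rossi \cite{Ro} extended this
method to spheres of every dimension. Grotto, Maini and Todino \cite{GMT}
proved that all the limiting odd moments of order at least three are
positive, by identifying them with densities of Pearson's random walk;
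their passage from the sphere to Bessel integrals also uses Hilb's formula.

From \cite{MW} we keep the arcsine formula, the rescaling to $J_0$, and the
use of the signs of the Taylor coefficients. Our other tools have classical
sources. Reduction formulas for integrals of three Bessel functions go back
at least to Fettis \cite{Fe}, and we claim no novelty for the Bessel case
of \eqref{eq:key} below. Lemma \ref{lem:decay} is the Mehler--Heine limit
together with a Bernstein-type bound, the latter proved by Sonin's method
of monotone energies \cite[\S\S7.3, 7.31, 8.1]{Sz}. Inequality
\eqref{eq:schur} is an instance of Schur's product theorem. The positivity
of high moments of $J_0$ is a crude form of Laplace's method, which Grotto
\cite{Gr} uses to find their precise asymptotics. Our contribution is to
apply the reduction formula on the sphere, before passing to the limit, and
to notice that these elementary facts then suffice.

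\subsection{Overview of the paper}

Section \ref{sec:idea} sets up the notation and explains the idea, and
Section \ref{sec:discussion} comments on it. Theorem \ref{thm:main} is
proved in Section \ref{sec:proof}, using one lemma on Legendre polynomials
from Section \ref{sec:legendre}. That section ends with the numerical
bound, which the theorem does not depend on.

\section{On the proof of Theorem \ref{thm:main}}\label{sec:idea}

Put $k=\sqrt{l(l+1)}$ and $T=\pi k/2$. For $0\le t\le T$ define
\[
s(t)=k\sin(t/k),\qquad y(t)=P_l(\cos(t/k)),\qquad v(t)=-y'(t).
\]
Then $2t/\pi\le s\le t$ and $0\le s'\le1$, and Legendre's equation takes
the form
\begin{equation}\label{eq:ode}
y'=-v,\qquad (sv)'=sy.
\end{equation}
We have $y(0)=1$ and, because $P_l$ is even,
\begin{equation}\label{eq:ends}
v(0)=v(T)=0.
\end{equation}
The triple $(t,J_0,J_1)$ also solves \eqref{eq:ode}, and it is the
pointwise limit of $(s,y,v)$. For a continuous function $g$ on $[-1,1]$,
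write
\[
M_l(g)=\int_0^T s\,g(y)\,dt .
\]

The variance equals $32\pi k^{-2}M_l(\arcsin)$. Both $y$ and $v$ are
$O(t^{-1/2})$, uniformly in $l$, so the terms of degree at least five in
the arcsine contribute an integrable $O(t^{-3/2})$. Only $sy$ and $sy^3$
obstruct dominated convergence. The first is a derivative by
\eqref{eq:ode}. The second is a derivative up to a multiple of $s'v^3$,
which is again $O(t^{-3/2})$. By \eqref{eq:ends}, neither derivative leaves
a boundary term.

For positivity, every moment $M_l(u^q)$ is nonnegative, so one moment with
a positive limit is enough. Any sufficiently high odd moment will do, since
it is dominated by the peak of $J_0$ at the origin.

\section{Discussion}\label{sec:discussion}

The argument never uses the phase or the amplitude of the oscillations of
$P_l$ or $J_0$, nor any rate for the convergence of one to the other. The
arcsine is treated as a whole, so there is no truncation parameter and no
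interchange of a limit with an infinite sum. The proof also gives an
absolutely convergent expression for the constant:
\[
C=32\pi\int_0^\infty\Bigl[t\Bigl(\arcsin J_0-J_0-\frac{J_0^3}{6}\Bigr)
+\frac29J_1^3\Bigr]dt .
\]
This is \eqref{eq:limit} below for $g=\arcsin$. On the other hand, we do
not recover the positivity of \emph{every} limiting odd moment proved in
\cite{GMT}, which the theorem does not require.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The probabilistic input is contained in the following standard lemma, whose
proof closes this section.

\begin{lemma}\label{lem:var}
For even $l\ge2$ and every integer $q\ge1$,
\begin{align}
\var(\D_l)&=32\pi k^{-2}M_l(\arcsin),\label{eq:var}\\
M_l(u^q)&\ge0.\label{eq:schur}
\end{align}
\end{lemma}

The analytic input is a single limit.

\begin{proposition}\label{prop:limit}
Let $g(u)=\alpha u+\beta u^3+R(u)$, where $R$ is continuous on $[-1,1]$ and
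$R(u)=O(|u|^5)$. Then
\[
\lim_{l\to\infty}M_l(g)=\int_0^\infty t\,\bigl(g(J_0)-\alpha J_0\bigr)\,dt,
\]
and the improper integral converges, absolutely if $\beta=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition
\ref{prop:limit}]
Since $k\sim l$, formula \eqref{eq:var} and the proposition with
$g=\arcsin$ give $l^2\var(\D_l)\to C$, with $C$ as in \eqref{eq:C}.

To see that $C>0$, recall that $\arcsin u=\sum_{q\text{ odd}}b_qu^q$
uniformly on $[-1,1]$, with every $b_q>0$ and $b_3=1/6$. By
\eqref{eq:schur} and the proposition, for odd $q\ge3$,
\[
c_q:=\int_0^\infty tJ_0^q\,dt=\lim_{l\to\infty}M_l(u^q)\ge0 .
\]
For odd $q\ge5$, \eqref{eq:schur} also gives
$M_l(\arcsin)\ge b_3M_l(u^3)+b_qM_l(u^q)$. Hence
\begin{equation}\label{eq:twoterms}
C\ge32\pi\,(c_3/6+b_qc_q),
\end{equation}
and it suffices to find one such $q$ with $c_q>0$.

By \eqref{eq:laplace}, $J_0(t)>-1$ for every $t$. Since $J_0$ is continuous
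and tends to $0$ at infinity (Lemma \ref{lem:decay}), there is
$\mu\in(0,1)$ with $J_0\ge-\mu$ everywhere. Fix $\nu\in(\mu,1)$, and then
$\delta>0$ such that $J_0\ge\nu$ on $[0,\delta]$. For odd $q\ge5$,
\[
c_q\ge\frac{\delta^2}{2}\,\nu^q-\mu^{q-5}\int_0^\infty t\,|J_0|^5\,dt .
\]
The integral is finite and $\nu>\mu$, so $c_q>0$ for all large odd $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Any solution of \eqref{eq:ode} satisfies $sv'=sy-s'v$, and therefore
\[
(svy^2)'=sy^3-2syv^2,\qquad (sv^3)'=3syv^2-2s'v^3 .
\]
Eliminating $syv^2$ gives
\begin{equation}\label{eq:key}
sy^3=\Bigl(svy^2+\frac23sv^3\Bigr)'+\frac43s'v^3 .
\end{equation}
Integrating $sy=(sv)'$ and \eqref{eq:key} over $[0,T]$, and using
\eqref{eq:ends}, we obtain the exact formula
\[
M_l(g)=\int_0^T\Bigl[sR(y)+\frac{4\beta}{3}s'v^3\Bigr]dt .
\]
By Lemma \ref{lem:decay}, the integrand is $O((1+t)^{-3/2})$ uniformly in
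$l$, and $(s,s',y,v)\to(t,1,J_0,J_1)$ pointwise. Dominated convergence
yields
\begin{equation}\label{eq:limit}
\lim_{l\to\infty}M_l(g)=\int_0^\infty
\Bigl[tR(J_0)+\frac{4\beta}{3}J_1^3\Bigr]dt,
\end{equation}
with both terms absolutely integrable. Finally, integrate \eqref{eq:key}
for the solution $(t,J_0,J_1)$ over $[0,X]$. The boundary term is
$O(X^{-1/2})$ by Lemma \ref{lem:decay}, so
\begin{equation}\label{eq:c3}
\int_0^\infty tJ_0^3\,dt=\frac43\int_0^\infty J_1^3\,dt .
\end{equation}
Substituting this in \eqref{eq:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Use polar coordinates $\theta=t/k$ centred at $x$. As $P_l$ is even, the
two hemispheres contribute equally, so for continuous $g$,
\[
\iint_{\Sph\times\Sph}g(r_l(x,x'))\,dx\,dx'=16\pi^2k^{-2}M_l(g).
\]
Two standard, jointly Gaussian variables with correlation $r$ are
distributed as the components of a standard planar Gaussian vector along
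two directions at angle $\arccos r$. Their signs differ with probability
$\pi^{-1}\arccos r$, which gives Sheppard's formula
\[
\E[\sgn f_l(x)\sgn f_l(x')]=\frac2\pi\arcsin r_l(x,x').
\]
Integrating in $x$ and $x'$ proves \eqref{eq:var}. If
$f^{(1)},\dots,f^{(q)}$ are independent copies of $f_l$, then
\[
\iint_{\Sph\times\Sph}r_l(x,x')^q\,dx\,dx'
=\E\Bigl[\Bigl(\int_{\Sph}f^{(1)}\cdots f^{(q)}\,dx\Bigr)^2\Bigr]\ge0,
\]
which proves \eqref{eq:schur}.
\end{proof}

\section{Estimates for Legendre polynomials}\label{sec:legendre}

\begin{lemma}\label{lem:decay}
For even $l\ge2$ and $0<t\le T$,
\begin{equation}\label{eq:decay}
y(t)^2+v(t)^2\le\min(1,10/t).
\end{equation}
For each fixed $t>0$ we have $y(t)\to J_0(t)$ and $v(t)\to J_1(t)$ as
$l\to\infty$. In particular, $J_0^2+J_1^2$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $E=y^2+v^2$. By \eqref{eq:ode}, $E'=-2s'v^2/s\le0$, so $E\le E(0)=1$.
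This proves \eqref{eq:decay} for $t\le1$. Next, \eqref{eq:ode} and
$(s')^2-ss''=1$ give
\[
(sE)'=s'(y^2-v^2),\qquad (s'yv)'=s'(y^2-v^2)-\frac{yv}{s}.
\]
Consequently
\[
V=sE-s'yv+\frac{y^2}{2s}
\qquad\text{satisfies}\qquad
V'=-\frac{s'y^2}{2s^2}\le0 .
\]
Since $|yv|\le sv^2/2+y^2/(2s)$, we have $V\ge sE/2$. For $1\le t\le T$ it
follows that
\[
\frac{t}{\pi}E(t)\le V(t)\le V(1)\le1+\frac12+\frac\pi4<3,
\]
which proves \eqref{eq:decay}.

With $\theta=t/k$, the first integrand in \eqref{eq:laplace} has modulus at
most $1$ and tends to $e^{it\cos\phi}$. Thus $y(t)\to J_0(t)$. Then, by
\eqref{eq:ode} and bounded convergence,
\[
v(t)=\frac1{s(t)}\int_0^ts(u)y(u)\,du\longrightarrow
\frac1t\int_0^tuJ_0(u)\,du=J_1(t).\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. For the numerical
bound we need the classical value of $c_3$ (see \cite[\S13.46]{Wa}), which
we derive from the area of a lens.

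\begin{lemma}\label{lem:lower}
We have $c_3=2/(\pi\sqrt3)$ and $C>32/\sqrt{27}$.
\end{lemma}

\begin{proof}
Integrating
$\bigl(J_0J_1^2+\frac23J_0^3\bigr)'=-J_1^3-2J_0J_1^2/t$ gives
\[
\int_0^\infty J_1^3\,dt=\frac23-2\int_0^\infty\frac{J_0J_1^2}{t}\,dt .
\]
The indicator function of the unit disc has Fourier transform
\[
2\pi\int_0^1J_0(r|\xi|)\,r\,dr=\frac{2\pi J_1(|\xi|)}{|\xi|},
\]
whose square is integrable on $\mathbb{R}^2$. Apply Fourier inversion to
the convolution of this indicator with itself, at a point of norm one. It
shows that $2\pi\int_0^\infty J_0J_1^2\,t^{-1}dt$ is the area common to two
unit discs with centres at distance one, namely $2\pi/3-\sqrt3/2$. Hence
$\int_0^\infty J_1^3\,dt=\sqrt3/(2\pi)$, and $c_3=2/(\pi\sqrt3)$ by
\eqref{eq:c3}. Taking a large odd $q$ in \eqref{eq:twoterms}, so that
$c_q>0$, we conclude that $C>32\pi c_3/6=32/\sqrt{27}$.
\end{proof}

\end{document}
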